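\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}^s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{A Short Proof Of Uniqueness In The Fractional Magnetic Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{ABSTRACT.}\, We give a short proof of Li's theorem that exterior partial measurements determine the magnetic potential, up to sign, and the electric potential in the fractional magnetic Calder\'on problem. The measurements are matrix elements of the interior Green operator on two dense sets that do not depend on the potentials. The same observation proves the semilinear version of the theorem.

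\section{Introduction}

This paper is about the fractional magnetic Calder\'on problem of Li \cite{Li1, Li3}, a magnetic version of the inverse problems in \cite{GLX, GSU}. Its operator has the formal expression
\begin{equation}\label{formal}
\cR_A u(x)= 2\,\mathrm{p.v.}\int_{\R^n}\big(u(x)- R_A(x, y)u(y)\big)K(x,y)\,dy,\qquad
R_A(x, y):= \cos\Big((x-y)\cdot A\big(\tfrac{x+y}{2}\big)\Big).
\end{equation}
Here $A$ is the magnetic potential and $K$ is the kernel of a fractional power of a known elliptic operator with smooth variable coefficients (see Subsection 2.2). Given an electric potential $q$, let $P_{A,q}g$ be the solution of
\begin{equation}\label{linear}
(\cR_A+ q)u= 0\quad \text{in}\,\,\Omega,\qquad u= g\quad \text{in}\,\,\Omega_e.
\end{equation}
The Dirichlet-to-Neumann map is $\Lambda_{A, q}g:= \cR_A (P_{A, q}g)|_{\Omega_e}$. Our purpose is to simplify the proof of the main theorem of \cite{Li3}, which reads as follows.

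\begin{thm}\label{main}
Let $\Omega\subset B_r(0)$. For $j=1,2$, let $A_j\in L^\infty(\R^n)$ have support in $\Omega$, let $q_j\in L^\infty(\Omega)$ satisfy $q_j\geq c>0$, and let $W_j$ be an open set disjoint from $B_{3r}(0)$. Assume that
\begin{equation}\label{mid}
W^{(1, 2)}:= \Big\{\frac{x+ y}{2}: x\in W_1,\ y\in W_2\Big\}\not\subset \supp A_1\cup \supp A_2.
\end{equation}
If $\Lambda_{A_1, q_1}g= \Lambda_{A_2, q_2}g$ in $W_2$ for every $g\in C^\infty_c(W_1)$, then $A_1= \pm A_2$ and $q_1= q_2$.
\end{thm}

\begin{remark}
As in the proof in \cite{Li3}, the sign is pointwise: $A_1(x)\in\{A_2(x), -A_2(x)\}$ for almost every $x$. Nothing more can be true, since $R_{\sigma A}=R_A$ for every measurable $\sigma:\R^n\to\{1,-1\}$.
\end{remark}

The proof in \cite{Li3} follows the scheme of \cite{GSU}. It derives an integral identity for a pair of solutions, inserts two successive Runge approximations, and estimates the errors to find $A$. It then obtains $q$ from the uniqueness theorem of \cite{Li1}, whose proof runs through the scheme again. An integral identity and Runge approximation are also the tools of Covi's later work on general nonlocal perturbations \cite{Covi}.

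We compare Green operators instead of solutions. Let $T_{A,q}$ be the operator $\cR_A+q$ in $\Omega$ with zero exterior values. A distant exterior datum $g$ acts in $\Omega$ as a source $Sg$ that \emph{does not depend on $A$ or $q$}, and
$$\langle\Lambda_{A,q}g,h\rangle=\langle\cR_Ag,h\rangle-\langle Sh,T_{A,q}^{-1}Sg\rangle.$$
The first term is known by (\ref{mid}), and the sources are dense. So the data determine $T_{A,q}^{-1}$, hence $T_{A,q}$, from which both potentials can be read off. This removes the integral identity, the approximating solutions and their error estimates, and the separate uniqueness theorem for $q$.

The ingredients have precedents. The formula above is a Schur complement. Lin \cite{Lin} uses it for stable operators, where the unknown is recovered from the first term, and Harrach and Lin \cite{HL} represent solutions through the Green operator when $A=0$. The density of the sources is the dual form of antilocality, by the duality argument that underlies Runge approximation in \cite{GSU}; see also \cite{GRSU}. Separating $A$ from $q$ by test functions with disjoint supports is taken from \cite{Li3}. We also include a short proof of the antilocality we need, by a method from \cite{FGKU, GU}. As a result, the proof of Theorem \ref{main} quotes no theorem on fractional inverse problems or on fractional unique continuation.

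The second theorem of \cite{Li3} concerns the kernel $K(x,y)=c_{n,s}|x-y|^{-n-2s}$ and the problem
\begin{equation}\label{nonlinear}
\cR_A u+ a(x, u)= 0\quad \text{in}\,\,\Omega,\qquad u= g\quad \text{in}\,\,\Omega_e.
\end{equation}
Call $a$ \emph{admissible} if $z\mapsto a(\cdot,z)$ is analytic from $\R$ to $C^s(\Omega)$ and its Taylor coefficients $a_k:=\partial_z^ka(\cdot,0)$ satisfy $a_0=0$ and $a_1\geq c>0$. For small $g$, let $Q_{A,a}g$ be the small solution of (\ref{nonlinear}), and put $\Lambda_{A,a}g:=\cR_A(Q_{A,a}g)|_{\Omega_e}$.

\begin{thm}\label{semi}
Let $K(x,y)=c_{n,s}|x-y|^{-n-2s}$. Let $\Omega, A_j, W_j$ be as in Theorem \ref{main}, including (\ref{mid}), with $\|A_j\|_{L^\infty}\leq \pi/(8\sqrt{n}r)$, and let $a^{(1)}, a^{(2)}$ be admissible. If $\Lambda_{A_1, a^{(1)}}g= \Lambda_{A_2, a^{(2)}}g$ in $W_2$ for all $g\in C^\infty_c(W_1)$ of sufficiently small $C^2$ norm, then $A_1= \pm A_2$, and $a^{(1)}= a^{(2)}$ on $\Omega\times \R$.
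\end{thm}

Section 2 fixes the setting. Sections 3 and 4 prove the two theorems. Section 5, which those proofs do not use, shows that (\ref{mid}) can be dropped when $K(x,y)=c_{n,s}|x-y|^{-n-2s}$.

\section{Preliminaries}

We keep the conventions of \cite{Li3}.
\begin{itemize}
\item $n\geq 2$ and $0<s<1$, and function spaces are real.
\item $\Omega\subset\R^n$ is a bounded $C^{1,1}$ domain, $\Omega_e:=\R^n\setminus\bar\Omega$, and $B_r(0):=\{|x|<r\}$.
\item Magnetic potentials take values in $\R^n$.
\item $\langle\cdot,\cdot\rangle$ is a duality pairing, and $\iint$ is taken over $\R^n\times\R^n$.
\end{itemize}

\subsection{Function Spaces}

Let $X:=\tilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, where
$$\|u\|_{H^s}^2=\|u\|_{L^2}^2+\iint\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dxdy.$$
It is a Hilbert space whose elements vanish outside $\Omega$, and $L^2(\Omega)$ embeds continuously in its dual $X^*$. In (\ref{linear}) and (\ref{nonlinear}), the exterior condition means $u-g\in X$, and the equation is tested against $X$.

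\subsection{Old Results}

Let $\cL:=-\nabla\cdot(M(x)\nabla)$, where $M$ is a smooth, bounded, symmetric and uniformly positive definite matrix function on $\R^n$. We regard $\cL$ as a nonnegative self-adjoint operator in $L^2(\R^n)$. Two classical theorems will be used.
\begin{itemize}
\item \emph{Gaussian bounds} \cite[Chapter 3]{Davies}. The kernel $p_t$ of $e^{-t\cL}$ is symmetric, and
$$c_1t^{-n/2}e^{-b_1|x-y|^2/t}\leq p_t(x,y)\leq c_2t^{-n/2}e^{-b_2|x-y|^2/t},\qquad t>0,$$
with positive constants $b_i, c_i$.
\item \emph{Elliptic unique continuation} \cite{Aronszajn}. A solution of a homogeneous second order linear elliptic equation with smooth real coefficients in a connected open set is zero if it vanishes on a nonempty open subset.
\end{itemize}
The kernel in (\ref{formal}) is that of \cite[Subsection 2.2]{Li1}:
$$K(x,y):=C\int_0^\infty p_t(x,y)\,\frac{dt}{t^{1+s}},\qquad C>0.$$
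It is symmetric and, by the Gaussian bounds, comparable to $|x-y|^{-n-2s}$. For $M=I$ it is a constant multiple of that function.

Pairing (\ref{formal}) with $v$ and symmetrizing gives the weak definition of $\cR_A$ on $H^s(\R^n)$:
\begin{equation}\label{form}
\langle\cR_Au,v\rangle=\iint\Big[\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)+2\big(1-R_A(x,y)\big)u(y)v(x)\Big]K(x,y)\,dxdy.
\end{equation}
In particular, if $u$ and $v$ have disjoint compact supports, then
\begin{equation}\label{disjoint}
\langle\cR_Au,v\rangle=-2\iint R_A(x,y)K(x,y)u(y)v(x)\,dxdy.
\end{equation}

The next two propositions are known, and the proof in \cite{Li3} rests on them as well. We prove them to keep the paper self-contained. The first is the well-posedness of (\ref{linear}); compare \cite{Li1}.

\begin{prop}\label{iso}
Let $A\in L^\infty(\R^n)$ and $0<c\leq q\in L^\infty(\Omega)$. The form (\ref{form}) is bounded and symmetric on $H^s(\R^n)$, and
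$$\langle T_{A,q}u,v\rangle:=\langle\cR_Au,v\rangle+\int_\Omega quv$$
defines an isomorphism $T_{A,q}:X\to X^*$.
\end{prop}

\begin{proof}
The kernel $(1-R_A)K$ is symmetric and is dominated by $C\min\{1,|x-y|^2\}|x-y|^{-n-2s}$, an integrable function of $x-y$. So the second term of (\ref{form}) is bounded on $L^2\times L^2$. This gives the first claim and the bound $\langle T_{A,q}v,v\rangle\geq c'\|v\|_{H^s}^2-C'\|v\|_{L^2}^2$ on $X$. For $u=v$ the bracket in (\ref{form}) is $v(x)^2+v(y)^2-2R_A(x,y)v(x)v(y)\geq0$, so also $\langle T_{A,q}v,v\rangle\geq c\|v\|_{L^2}^2$. Together the two bounds give coercivity, and the Lax--Milgram theorem applies.
\end{proof}

The second is antilocality. It is a special case of \cite[Theorem 1.2]{GLX}, proved there through a degenerate elliptic extension problem and a frequency function. For separated supports, the moment argument of \cite{FGKU, GU} is enough.

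\begin{prop}\label{anti}
Let $W$ be a nonempty open set at positive distance from $\Omega$. If $v\in X$ and $\iint K(x,y)v(x)g(y)\,dxdy=0$ for all $g\in C_c^\infty(W)$, then $v=0$.
\end{prop}

\begin{proof}
Fix $g\in C_c^\infty(W)$ and put $f(t):=(e^{-t\cL}v,g)_{L^2}$. For $m\geq0$ we have $(-\cL)^mg\in C_c^\infty(W)$ and $f^{(m)}(t)=(e^{-t\cL}v,(-\cL)^mg)_{L^2}$. Hence the Gaussian upper bound gives $|f^{(m)}(t)|\leq C_me^{-\delta/t}$ for some $\delta>0$, and the hypothesis gives $\int_0^\infty f^{(m)}(t)t^{-1-s}\,dt=0$. Integrating by parts $m$ times and setting $\tau=1/t$, we get
$$\int_0^\infty \tau^m\,\tau^{s-1}f(1/\tau)\,d\tau=0,\qquad m=0,1,2,\dots$$
Thus the Laplace transform of $\tau^{s-1}f(1/\tau)$, which is holomorphic in $\{\mathrm{Re}\,\zeta>-\delta\}$, vanishes to infinite order at $0$. So $f=0$. As $g$ was arbitrary, $e^{-t\cL}v=0$ in $W$ for all $t>0$. Therefore
$$U(\cdot,\rho):=e^{-\rho\sqrt{\cL}}v=\frac{\rho}{\sqrt{4\pi}}\int_0^\infty e^{-\rho^2/(4t)}e^{-t\cL}v\,\frac{dt}{t^{3/2}}$$
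vanishes in $W\times(0,\infty)$. It solves the elliptic equation $\partial_\rho^2U-\cL U=0$ in $\R^n\times(0,\infty)$, so $U=0$ by elliptic unique continuation. Letting $\rho\to0$ gives $v=0$.
\end{proof}

\section{The Proof of Theorem 1.1}

Let $\supp A\subset\Omega\subset B_r(0)$. For a test function $g$ supported outside $B_{3r}(0)$, define $Sg\in X^*$ by
$$\langle Sg,v\rangle:=2\iint K(x,y)v(x)g(y)\,dxdy,\qquad v\in X.$$
By Proposition \ref{anti}, no nonzero $v\in X$ is annihilated by all of $S(C_c^\infty(W_j))$. Since $X$ is a Hilbert space,
\begin{equation}\label{dense}
S(C_c^\infty(W_j))\ \text{is dense in}\ X^*,\qquad j=1,2.
\end{equation}

If $|x|\leq r$ and $|y|\geq3r$, then $|x+y|/2\geq r$ and so $R_A(x,y)=1$. Hence (\ref{disjoint}) gives
\begin{equation}\label{source}
\langle\cR_Ag,v\rangle=\langle\cR_Av,g\rangle=-\langle Sg,v\rangle,\qquad v\in X.
\end{equation}
For $u=g+v$ with $v\in X$, problem (\ref{linear}) therefore reads $T_{A,q}v=Sg$. So $P_{A,q}g=g+T_{A,q}^{-1}Sg$. Using (\ref{source}) again, we obtain
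\begin{equation}\label{schur}
\langle\Lambda_{A,q}g,h\rangle=\langle\cR_Ag,h\rangle-\langle Sh,T_{A,q}^{-1}Sg\rangle
\end{equation}
for all test functions $g,h$ supported outside $B_{3r}(0)$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $T_j:=T_{A_j,q_j}$. Supports are closed, so by (\ref{mid}) we may shrink $W_1,W_2$ to balls for which $W^{(1,2)}$ misses $\supp A_1\cup\supp A_2$. Then $R_{A_1}=R_{A_2}$ on $W_2\times W_1$. By (\ref{form}), the term $\langle\cR_{A_j}g,h\rangle$ is the same for $j=1,2$ when $g\in C_c^\infty(W_1)$ and $h\in C_c^\infty(W_2)$. For such $g,h$, the hypothesis and (\ref{schur}) give
$$\langle Sh,(T_1^{-1}-T_2^{-1})Sg\rangle=0.$$
By (\ref{dense}), $T_1^{-1}=T_2^{-1}$. Hence $T_1=T_2$, that is,
\begin{equation}\label{equal}
\langle(\cR_{A_1}-\cR_{A_2})\phi,\psi\rangle=\int_\Omega(q_2-q_1)\phi\psi,\qquad \phi,\psi\in C_c^\infty(\Omega).
\end{equation}

Take $\phi,\psi$ supported in disjoint balls, so that the right side is zero. By (\ref{disjoint}) and $K>0$, we have $R_{A_1}=R_{A_2}$ almost everywhere on the product of the balls, and thus almost everywhere on $\Omega\times\Omega$. Substitute $x=z+\xi/2$, $y=z-\xi/2$. By Fubini's theorem and continuity in $\xi$, for almost every $z\in\Omega$,
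$$\cos(\xi\cdot A_1(z))=\cos(\xi\cdot A_2(z))\qquad\text{for all $\xi$ near $0$}.$$
The Hessians at $\xi=0$ give $A_1(z)A_1(z)^{\top}=A_2(z)A_2(z)^{\top}$, so $A_1(z)=\pm A_2(z)$. Both potentials vanish outside $\Omega$, so $\cR_{A_1}=\cR_{A_2}$. Now (\ref{equal}) gives $q_1=q_2$.
\end{proof}

\section{The Proof of Theorem 1.2}

The map $\Lambda_{A,a}$ in the statement is defined by the small solution constructed in \cite{Li2}. Under the assumptions of Theorem \ref{semi}, for $g\in C_c^\infty(W_1)$ of small $C^2$ norm, this is a weak solution $Q_{A,a}g\in g+X$ of (\ref{nonlinear}) with $\|Q_{A,a}g\|_{L^\infty}\leq C\|g\|_{C^2}$. We use nothing else about it. Linearizing and then recovering the Taylor coefficients one at a time is the strategy of \cite{LL, Li2}.

\begin{proof}
Fix $g\in C_c^\infty(W_1)$. For small $\epsilon>0$ write $Q_{A_j,a^{(j)}}(\epsilon g)=\epsilon(g+v_{j,\epsilon})$, where $v_{j,\epsilon}\in X$ is bounded in $L^\infty(\Omega)$ uniformly in $\epsilon$. Put $T_j:=T_{A_j,a_1^{(j)}}$. By (\ref{source}), the equation and the measurements become
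\begin{align}
T_jv_{j,\epsilon}&=Sg-\big[\epsilon^{-1}a^{(j)}(\cdot,\epsilon v_{j,\epsilon})-a_1^{(j)}v_{j,\epsilon}\big],\label{neq}\\
\epsilon^{-1}\langle\Lambda_{A_j,a^{(j)}}(\epsilon g),h\rangle&=\langle\cR_{A_j}g,h\rangle-\langle Sh,v_{j,\epsilon}\rangle,\qquad h\in C_c^\infty(W_2).\label{ndn}
\end{align}
The bracket is $O(\epsilon)$ in $L^\infty(\Omega)$ by Taylor's formula, so $v_{j,\epsilon}\to T_j^{-1}Sg$ in $X$ as $\epsilon\to0$. By (\ref{schur}), the limit of (\ref{ndn}) is $\langle\Lambda_{A_j,a_1^{(j)}}g,h\rangle$. Theorem \ref{main} now gives $A_1=\pm A_2$ and $a_1^{(1)}=a_1^{(2)}$. In particular $\cR_{A_1}=\cR_{A_2}$ and $T_1=T_2=:T$.

Returning to (\ref{ndn}) and using (\ref{dense}), we find $v_{1,\epsilon}=v_{2,\epsilon}=:v_\epsilon$. Then (\ref{neq}) gives $a^{(1)}(\cdot,\epsilon v_\epsilon)=a^{(2)}(\cdot,\epsilon v_\epsilon)$. Put $d_k:=a_k^{(1)}-a_k^{(2)}$, and suppose that $k\geq2$ and $d_l=0$ for $l<k$. Taylor's formula yields $d_kv_\epsilon^k=O(\epsilon)$ in $L^\infty(\Omega)$. Along a sequence $\epsilon\to0$ we have $v_\epsilon\to T^{-1}Sg$ almost everywhere, so $d_k\,T^{-1}Sg=0$. As $g$ varies, the functions $T^{-1}Sg$ are dense in $X$ by (\ref{dense}), so $d_k=0$. By induction and analyticity, $a^{(1)}=a^{(2)}$.
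\end{proof}

\section{The Assumption on $W^{(1,2)}$}

Formula (\ref{schur}) also gives an improvement for the kernel of the fractional Laplacian. We adapt the analytic continuation to the far field used in \cite{Lin}. Since $A$ is only measurable, the midpoint has to be kept fixed.

\begin{prop}
If $K(x,y)=c_{n,s}|x-y|^{-n-2s}$, then Theorems \ref{main} and \ref{semi} hold for all nonempty open sets $W_1,W_2$ disjoint from $B_{3r}(0)$, without (\ref{mid}).
\end{prop}

\begin{proof}
Section 4 uses (\ref{mid}) only through Theorem \ref{main}, and Section 3 uses it only to get $R_{A_1}=R_{A_2}$ almost everywhere on $W_2\times W_1$. We prove this equality when (\ref{mid}) fails, in which case $W^{(1,2)}\subset B_r(0)$.

Put $D:=T_1^{-1}-T_2^{-1}$ and $k_x:=2K(x,\cdot)|_\Omega$. The map $x\mapsto k_x\in L^2(\Omega)\subset X^*$ is real analytic for $|x|>r$, its norm is $O(|x|^{-n-2s})$ at infinity, and $Sg=\int g(y)k_y\,dy$. By (\ref{form}) and (\ref{schur}), equality of the measurements means that
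$$2\big(R_{A_2}(x,y)-R_{A_1}(x,y)\big)K(x,y)=\langle k_x,Dk_y\rangle\qquad\text{for almost every }(x,y)\in W_2\times W_1.$$
So, for almost every $z\in W^{(1,2)}$, the identity
$$\cos(\xi\cdot A_2(z))-\cos(\xi\cdot A_1(z))=\frac{|\xi|^{n+2s}}{2c_{n,s}}\,\langle k_{z+\xi/2},Dk_{z-\xi/2}\rangle$$
holds on a nonempty open subset of the connected set $\{|\xi|>4r\}$. Both sides are real analytic on that set, so the identity holds throughout it. The right side tends to $0$ as $|\xi|\to\infty$. On a ray $\xi=t\omega$ the left side has the form $\cos\alpha t-\cos\beta t$, whose square has positive mean value over $t>0$ unless $|\alpha|=|\beta|$. Hence the left side vanishes for all $\xi$, as required.
\end{proof}

\end{document}
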